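\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\para}{(l,m,n,p)}
\newcommand{\Vr}{\mathcal{V}_R}
\newcommand{\Vl}{\mathcal{V}_L}
\newcommand{\pair}{(S^3,V)}
\newcommand{\sym}{\mathrm{MCG}}
\newcommand{\psym}{\mathrm{MCG}_+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztwo}{\mathbb{Z}_2}
\newcommand{\nbhd}[1]{\mathfrak{N}(#1)}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\title[Symmetry and slopes]{On symmetry and slopes of handlebody-knots with a type $4$-$1$ annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koda, Ozawa and Wang computed the symmetry groups of the genus two handlebody-knots induced by Eudave-Mu\~noz knots, and showed that the slopes of the characteristic annuli classify these handlebody-knots. This paper gives short proofs of both theorems. The tangle moves, determinants and continued fraction estimates of the original proofs are replaced by the study of one configuration: an annulus and a M\"obius band that meet in an arc.
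\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All spaces and maps are piecewise linear, and $S^3$ is oriented. A \emph{handlebody-knot} $\pair$ here means a genus two handlebody $V$ in $S^3$. Two of them are \emph{equivalent}, written $\simeq$, if an orientation-preserving homeomorphism of $S^3$ carries one to the other. The isotopy classes of self-homeomorphisms of $\pair$ form its \emph{symmetry group} $\sym\pair$, and the orientation-preserving ones form the subgroup $\psym\pair$.

We consider only handlebody-knots whose exterior $E(V)$ is not a handlebody and contains no incompressible torus. Their symmetry groups are finite by Funayoshi--Koda \cite{FK20}. Unlike knots, they need not be determined by their exteriors; see Lee--Lee \cite{LL12}.

\begin{question}
Which finite groups occur, and what data recover $\pair$?
\end{question}

Koda, Ozawa and Wang \cite{KOW25} answered this for a class of handlebody-knots that comes from Dehn surgery. We first describe the class and state the earlier results that we use.

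\subsection{Classification of annuli}
Let $A\subset E(V)$ be an essential annulus such that no component of $\partial A$ bounds a disk in $V$. By Koda--Ozawa \cite{KO15} (see also \cite[Section 2]{FK20}), there are three possibilities. If the components of $\partial A$ are not parallel in $\partial V$, then $A$ is of \emph{type $3$-$3$}, and a disk cuts $V$ into two solid tori that contain one component each. If they are parallel, then $A$ is of \emph{type $3$-$2$} when $\partial A$ misses some essential disk of $V$, and of \emph{type $4$-$1$} otherwise. In the last two cases $A$ cuts a solid torus off $E(V)$, and the \emph{slope} of $A$ is the slope of its core on this solid torus. As $A$ is essential, the slope lies in $\mathbb{Q}-\Z$.

\subsection{Eudave-Mu\~noz knots}
Let $R(a_1,\dots,a_k)$ be the rational tangle with fraction $a_k+1/(a_{k-1}+\dots+1/a_1)$. Eudave-Mu\~noz \cite{Eud97,Eud02} inserts the tangles
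\begin{equation}\label{eq:tangles}
R(l),\qquad R(p,-2,m,-l),\qquad R(-n,2,m-1,2,0)
\end{equation}
into a fixed diagram, which is drawn in \cite[Section 1.2]{KOW25}. The integers satisfy $|l|\geq 2$, $m\neq 0$, and one of the conditions
\begin{equation}\label{eq:constraints}
\begin{aligned}
&p=0,\quad (l,m)\neq\pm(2,1),\quad (m,n)\neq (1,0),(-1,1);\\
&n=0,\quad m\neq 1,\quad (l,m,p)\neq (2,2,1),(-2,-1,0).
\end{aligned}
\end{equation}
The result is a trivial knot, together with a division of $S^3$ into three balls. In the double branched cover, one ball lifts to a neighborhood of a hyperbolic knot $K\para$. The other two lift to genus two handlebodies $V_L$ and $V_R$, with $V_L$ lying over the first two tangles. They meet in an incompressible twice-punctured torus $T_e$ of non-integral boundary slope. Write $\Vl\para$ and $\Vr\para$ for the two handlebody-knots. In the exterior of each, a type $4$-$1$ annulus cuts off the neighborhood of the knot. Twists can be passed from the first tangle to the second, so the class of $\Vl\para$ does not depend on $l$; it is written $\Vl(\ast,m,n,p)$. Put
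\begin{equation}\label{eq:phi}
\Phi:=2pm-p-m=\tfrac12\big((2m-1)(2p-1)-1\big),\qquad \Delta:=2p-1-l\Phi.
\end{equation}

\begin{theorem}[{\cite{GL04}, \cite[Proposition 5.4]{Eud02}, \cite[Proposition 1.4]{Eud97}}]\label{teo:em}\hfill
\begin{enumerate}
\item\label{itm:gl} If a type $4$-$1$ annulus cuts a solid torus $U$ off $E(V)$, then up to equivalence $U$ is the neighborhood of some $K\para$, and $V$ is $V_L$ or $V_R$. The surface $T_e$ is determined by the knot up to isotopy.
\item\label{itm:orders} Attaching a $2$-handle to $V_L$ or $V_R$ along a component of $\partial T_e$ gives a Seifert manifold over the disk with two exceptional fibers. For $V_L$ their orders are $|l|$ and $|\Delta|$. For $V_R$ one of the orders is $2$.
\item\label{itm:mirror} The mirror image of $K(l,m,n,0)$ is $K(-l,-m,1-n,0)$.
\end{enumerate}
\end{theorem}

See also \cite[Lemma 4.1]{KOW24} and \cite[Proposition 6.2]{VS26} for \ref{itm:gl}, and \cite[Section 3]{SZ} for \ref{itm:orders}.

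\subsection{JSJ-decomposition}
The annuli of the JSJ-decomposition of $E(V)$ are called \emph{characteristic}. A handlebody-knot is of \emph{type $K$} (resp.\ \emph{type $M$}) if one piece of this decomposition is an $I$-bundle over a once-punctured Klein bottle (resp.\ M\"obius band). A \emph{vertical} M\"obius band is the preimage of a one-sided simple loop in the base.

\begin{theorem}[{\cite{Wan24}, \cite[Theorems 2.2, 2.3, 2.5, 4.3 and Section 3]{KOW24}}]\label{teo:jsj}
A handlebody-knot of type $K$ admits a type $4$-$1$ annulus. Conversely, if $\pair$ admits one, then it is of type $K$ or $M$, its characteristic annuli are of type $3$-$2$, and the following hold.
\begin{enumerate}
\item\label{itm:K} In type $K$, the exterior is the union of the $I$-bundle and one solid torus. Up to isotopy, it contains exactly one non-separating essential annulus, and every other non-characteristic essential annulus cuts off a neighborhood of a vertical M\"obius band.
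\item\label{itm:M} In type $M$, the exterior is the union of the $I$-bundle and two solid tori. The type $4$-$1$ annulus is unique up to isotopy, and it cuts off a neighborhood of a vertical M\"obius band.
\item\label{itm:LR} $\Vl\para$ is always of type $K$, and $\Vr\para$ is of type $M$ exactly when $|l|,|\Delta|\geq 3$.
\end{enumerate}
\end{theorem}

\subsection{Main results}
We reprove Theorems 1.9 and 1.10 of \cite{KOW25}.

\begin{theorem}[{Lemma \ref{lm:bound}, Theorems \ref{teo:symM} and \ref{teo:symK}}]\label{intro:sym}
If $E(V)$ contains a type $4$-$1$ annulus, then $\sym\pair=\psym\pair$. This group is $\Ztwo$ in type $M$, and is $\Ztwo$ or $\Ztwo\times\Ztwo$ in type $K$. It is $\Ztwo\times\Ztwo$ precisely for the handlebody-knots $\Vl(\ast,\pm1,n,0)$, that is, for the $\Vl(\ast,1,n,0)$ and their mirror images.
\end{theorem}

\begin{theorem}[{Theorems \ref{teo:slopeM} and \ref{teo:slopeK}}]\label{intro:slope}
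Two handlebody-knots that admit type $4$-$1$ annuli are equivalent if and only if their characteristic annuli have the same slopes.
\end{theorem}

The proofs in \cite{KOW25} establish three identities between tangles, express five slopes in terms of $\para$ by means of link determinants, and compare the resulting formulas case by case. Here no slope is expressed in the parameters. We show instead that a type $K$ handlebody-knot can be rebuilt from its non-separating annulus and any one vertical M\"obius band (Lemma \ref{lm:rigid}). This one lemma supplies the extra symmetry in Theorem \ref{intro:sym} and the equivalences in Theorem \ref{intro:slope}. The upper bound on the group comes, in both types at once, from its action on three loops in $\partial V$.

Nothing proved in \cite{KOW25} is used. The first assertion of Lemma \ref{lm:left} and the exchange criterion in the proof of Theorem \ref{teo:symK} appear there as Theorem 3.6 and Corollary 4.12, with different proofs. Testing boundary loops of annuli as words in a free group follows the approach of \cite{KOW24}, and the relation $t_1=uv$ in Lemma \ref{lm:rc} is known from Wang \cite{Wan23}. Valdez-S\'anchez \cite{VS26} describes Eudave-Mu\~noz knots as one-sided loops on once-punctured Klein bottles, and derives disks like that of Lemma \ref{lm:disk} from \cite{GL04}, in order to classify pairs of pants in link exteriors.

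\section{Conventions and Preliminaries}\label{sec:prelim}

\subsection{Convention}
We write $\nbhd{\cdot}$ for a regular neighborhood and $E(\cdot)$ for an exterior in $S^3$. An essential simple loop on the boundary of a solid torus in $S^3$ has \emph{slope} $x/y$ if it is homologous to $x$ meridians plus $y$ preferred longitudes. It then links the core $x$ times, and the torus gives it the framing $xy$. We call $|y|$ the \emph{denominator}. Slopes $x/y$ and $x'/y'$ are \emph{adjacent} if $|xy'-x'y|=1$, that is, if they are slopes of loops that cross once. The slopes adjacent to a given one form a single orbit of the Dehn twist about it.

\subsection{Mapping classes and words}

\begin{lemma}\label{lm:faithful}
The group $\psym\pair$ is finite and acts faithfully on $H_1(\partial V)$.
\end{lemma}
\begin{proof}
It is finite by \cite{FK20}, and it embeds in the mapping class group of $\partial V$ by \cite[Corollary 2.4]{CK13}. A mapping class of finite order that acts trivially on homology is trivial \cite[Theorem 6.8]{FM12}.
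\end{proof}

\begin{lemma}\label{lm:words}
Let $x_1,x_2$ be a basis of $\pi_1(V)$, and consider a cyclically reduced word for a loop in $\partial V$ that misses an essential disk of $V$. Then no $x_i$ occurs in it with exponents of both signs. Moreover, the word is not $x_1^ax_2^b$ with $|a|,|b|\geq2$.
\end{lemma}
\begin{proof}
The loop lies in a solid torus obtained by cutting $V$ along the disk, so it represents a power of a primitive element. In a cyclically reduced primitive word each generator occurs with one sign only, and one of them occurs only with exponent $\pm1$ \cite{CMZ81}. Both assertions follow.
\end{proof}

\section{M\"obius bands in a type $K$ exterior}\label{sec:bands}

Let $(S^3,W)$ be of type $K$, and write $E(W)=X\cup U$, where $X$ is the $I$-bundle and $U$ the solid torus. Let $r_c$ be the slope of the characteristic annulus $X\cap U$, and let $\gamma$ be the core of the annulus $U\cap W$.

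The non-separating annulus $A$ is the preimage of the non-separating two-sided loop $\beta$ in the base of $X$. Write $\partial A=\beta_1\cup\beta_2$. Up to isotopy, the vertical M\"obius bands are $M_j=\tau^j(M_0)$, $j\in\Z$, where $\tau$ is the Dehn twist along $A$ \cite[Section 3.1]{KOW24}. Each $M_j$ meets $A$ in one fiber, and $X$ is a regular neighborhood of $A\cup M_j$.

The base cut along $\beta$ is a pair of pants, and the boundary of the base is homologous to $2\beta$. So $\beta_1,\beta_2,\gamma$ cut $\partial W$ into two pairs of pants, each bounded by all three loops, and with both $\beta_i$ oriented like $\beta$,
\begin{equation}\label{eq:gamma}
[\gamma]=[\beta_1]+[\beta_2]\quad\text{in } H_1(\partial W).
\end{equation}
If one $\beta_i$ bounded a disk in $W$, then both would be null-homologous in $E(U)=W\cup X$, and \eqref{eq:gamma} would give $r_c=0$. Hence $A$ is of type $3$-$3$, and a disk $D$ cuts $W$ into solid tori $W_1\supset\beta_1$ and $W_2\supset\beta_2$. Let $t_i$ be the slope of $\beta_i$ on $W_i$, and let $v_i\geq1$ be its denominator. The cores of $W_1,W_2$ give a basis $x_1,x_2$ of $\pi_1(W)$ in which $\beta_i$ reads $x_i^{v_i}$.

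\begin{lemma}[Disk]\label{lm:disk}
One of $t_1,t_2$ is an integer, and $D$ can be chosen to meet every $\partial M_j$ in exactly two points.
\end{lemma}
\begin{proof}
Isotope $D$, away from $\partial A$, to meet $\gamma$ minimally. By \eqref{eq:gamma}, the exponent sums of $\gamma$ are $v_1$ and $v_2$, so $\gamma$ does meet $D$. Each arc of $\gamma$ in the punctured torus $\partial W_i-D$ is essential and misses $\beta_i$. It therefore runs parallel to $\beta_i$ and reads $x_i^{\pm v_i}$. These syllables alternate, so they form a cyclically reduced word. The characteristic annulus is of type $3$-$2$, so Lemma \ref{lm:words} applies to $\gamma$. By its first assertion the word is $x_1^{v_1}x_2^{v_2}$, and by its second, $v_1=1$ or $v_2=1$.

In particular, $\partial D$ meets $\gamma$ twice. So in each pair of pants, $\partial D$ is one arc that separates $\beta_1$ from $\beta_2$, while $\partial M_0$ is one arc that joins $\beta_1$ to $\beta_2$. After an isotopy of the first arc fixing its ends, the two cross exactly once. Since $\tau$ is supported away from $D$, the same holds for every $M_j$.
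\end{proof}

Let $M$ be one of the $M_j$. Close up the arc $\partial M\cap W_i$ by a diameter $\delta$ of $D$ to get a loop $\rho_i\subset\partial W_i$. It crosses $\beta_i$ once, so its slope $r_i(M)$ is adjacent to $t_i$.

\begin{lemma}[Rigidity]\label{lm:rigid}
Let $(S^3,W')$ be a second handlebody-knot of type $K$, with a vertical M\"obius band $M'$ and with all its data primed. Suppose that $r_c=r_c'$, and that $t_i=t_i'$ and $r_i(M)=r_i(M')$ for $i=1,2$. Then an orientation-preserving homeomorphism of $S^3$ takes $W,\beta_1,\beta_2,M$ to $W',\beta_1',\beta_2',M'$.
\end{lemma}
\begin{proof}
Orient $A$ and $A'$. This orients their boundaries and gives each annulus a positive side. As the slopes agree, there is an orientation-preserving homeomorphism $g_i\colon W_i\to W_i'$ taking $\beta_i,\rho_i,D$ to $\beta_i',\rho_i',D'$. Composing if necessary with an involution of $W_i$ that reverses both loops, we may suppose that $g_i$ respects the boundary orientation of $\beta_i$. It then respects the sides of $\beta_i$ too.

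The arc $e=A\cap M$ does not separate $M$. Hence each of the two arcs of $\partial M-\partial A$ joins the positive side of one of $\beta_1,\beta_2$ to the negative side of the other. The same is true of $M'$, so $g_1$ and $g_2$ agree at the two points of $\partial M\cap D$. They can therefore be made to agree on $D$, and give a homeomorphism $g\colon W\to W'$ with $g(\partial M)=\partial M'$.

Since $g$ respects the orientation of $\partial A$, it extends over $A$ with $g(e)=e'$, and then over a product neighborhood of $A$. What is left of $M$ is a disk, and $g$ extends over a neighborhood of this disk. We now have a homeomorphism from $W\cup X=E(U)$ to $E(U')$ that takes $M$ to $M'$ and $\gamma$ to $\gamma'$. It preserves the slope $r_c\neq0$ on $\partial U$, and like any homeomorphism of knot exteriors it preserves the slope $0$. An element of $\mathrm{SL}_2(\Z)$ that fixes two slopes is $\pm1$. So $g$ takes meridian to meridian, and extends over $U$.
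\end{proof}

From now on, number the solid tori so that $t_1\in\Z$, and write $t_2=u/v$ with $v=v_2$. The twist $\tau$ changes $\rho_i$ by a Dehn twist about $\beta_i$. As $\infty$ is adjacent to $t_1$, we may index the bands so that $r_1(M_0)=\infty$. The denominators of $r_1(M_j)$ and $r_2(M_j)$ are then
\begin{equation}\label{eq:orders}
d_1=|j|,\qquad d_2=|w+jv|,
\end{equation}
for a fixed integer $w$, and $\partial M_j$ reads $x_1^{\pm d_1}x_2^{\pm d_2}$. Attaching a $2$-handle to $W$ along $\partial M_j$ thus gives a manifold with group $\langle x_1,x_2\mid x_1^{d_1}=x_2^{d_2}\rangle$. If it is one of the Seifert manifolds in Theorem \ref{teo:em}\ref{itm:orders}, then dividing by the center shows that its exceptional fibers have orders $d_1$ and $d_2$.

\begin{lemma}[Left handlebody-knots]\label{lm:left}
We have $(S^3,W)\simeq\Vl(\ast,m,n,p)$ for some $m,n,p$, and any such parameters satisfy $|\Phi|=v$.
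\end{lemma}
\begin{proof}
Take $j$ so large that $d_1,d_2\geq3$. By Lemma \ref{lm:words}, the annulus that cuts off $\nbhd{M_j}$ is of type $4$-$1$. So $W$ is $V_L$ or $V_R$ for the core of $M_j$, and it is $V_L$ because neither order is $2$.

Now suppose $(S^3,W)\simeq\Vl(\ast,m,n,p)$. For every large $l$, Theorem \ref{teo:jsj}\ref{itm:K} identifies $K\para$ with the core of some $M_j$, so that
\[
\{|l|,\ |2p-1-l\Phi|\}=\{|j|,\ |w+jv|\}.
\]
As $l\to\infty$, the ratio of the larger number to the smaller tends to $v$ on the right. On the left this forces $|\Phi|=v$.
\end{proof}

\begin{lemma}[Right handlebody-knots]\label{lm:right}
Let $\pair$ be of type $M$ and admit a type $4$-$1$ annulus. Then $E(V)=W\cup\nbhd{M}$ for some $W$ of type $K$ and some vertical M\"obius band $M\subset E(W)$. The characteristic annuli of $E(V)$ have slopes $r_1(M)$ and $r_2(M)$, whose denominators are distinct and at least $3$.
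\end{lemma}
\begin{proof}
By Theorems \ref{teo:em} and \ref{teo:jsj}, $\pair\simeq\Vr\para$ with $|l|,|\Delta|\geq3$. The handlebody $W=V_L$ is of type $K$, and $K\para$ is the core of a vertical M\"obius band $M\subset E(W)$ with $\{d_1,d_2\}=\{|l|,|\Delta|\}$.

Thicken $D$ to $D\times I$. Then $M\cup(\delta\times I)$ is a once-punctured M\"obius band with boundary $\rho_1\cup\rho_2$, and $\nbhd{M}\cup(D\times I)$ is an $I$-bundle over it. So $E(V)$ is obtained by gluing $W_1$ and $W_2$ to this bundle along annuli of slopes $r_1(M)$ and $r_2(M)$. As $d_1,d_2\geq3$, the annuli are essential and the $I$-fibration extends over neither solid torus. This is therefore the JSJ-decomposition.

Suppose $|\Delta|=|l|$. By \eqref{eq:phi}, $l$ divides $2p-1$, so $|2p-1|\geq|l|\geq3$. Then $p\neq0$, so $|2m-1|\geq3$ by \eqref{eq:constraints}, and $|\Phi|\geq|2p-1|$. This gives $|\Delta|\geq(|l|-1)|2p-1|\geq2|l|$, a contradiction.
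\end{proof}

\section{Symmetry classification}\label{sec:symmetry}

In this section $\pair$ admits a type $4$-$1$ annulus. We choose three disjoint loops in $\partial V$. In type $K$, let $(\gamma_0,\gamma_1,\gamma_2)=(\gamma,\beta_1,\beta_2)$. In type $M$, let $\gamma_0$ be a boundary component of the type $4$-$1$ annulus, and let $\gamma_1,\gamma_2$ be boundary components of the two characteristic annuli; these three annuli cut off the product of a pair of pants and an interval. In both types, then, the loops cut $\partial V$ into two pairs of pants, each bounded by all three. By Theorem \ref{teo:jsj}, every symmetry preserves $\gamma_0$ and $\gamma_1\cup\gamma_2$ up to isotopy.

\begin{lemma}[Three loops]\label{lm:bound}
We have $\sym\pair=\psym\pair$. This group is $\Ztwo\times\Ztwo$ if some symmetry exchanges $\gamma_1$ and $\gamma_2$, and is $\Ztwo$ otherwise.
\end{lemma}
\begin{proof}
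Every symmetry preserves the characteristic annulus in type $K$, and the type $4$-$1$ annulus in type $M$. The slope of that annulus is neither $0$ nor $\infty$, and reversing the orientation of $S^3$ changes its sign. This proves the first assertion.

Orient the loops so that $[\gamma_0]+[\gamma_1]+[\gamma_2]=0$ in $H_1(\partial V)$. This is the only relation among them, so a symmetry $f$ satisfies $f_*[\gamma_i]=\varepsilon[\gamma_{\sigma(i)}]$ for one sign $\varepsilon$ and a permutation $\sigma$ that fixes $0$. We obtain a homomorphism
\[
\sym\pair\to\Ztwo\times\Ztwo,\qquad f\mapsto(\varepsilon,\sigma).
\]
If $f$ is in the kernel, then $f_*$ is the identity on the span $L$ of the $[\gamma_i]$. It is then the identity on $H_1(\partial V)/L$, which the intersection form identifies with the dual of $L$. So $f_*$ is unipotent, and $f=1$ by Lemma \ref{lm:faithful}.

Finally, $V$ is $V_L$ or $V_R$, so it is preserved by the covering involution, with quotient a ball. The involution thus acts on $H_1(\partial V)$ by $-1$, and $(-1,\mathrm{id})$ is in the image.
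\end{proof}

\begin{theorem}[Type $M$]\label{teo:symM}
If $\pair$ is of type $M$, then $\sym\pair\cong\Ztwo$.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:right}, the two characteristic annuli have different slopes, so no symmetry exchanges them.
\end{proof}

\begin{theorem}[Type $K$]\label{teo:symK}
If $\pair$ is of type $K$, then $\sym\pair\cong\Ztwo\times\Ztwo$ if and only if $\pair\simeq\Vl(\ast,\pm1,n,0)$ for some $n$. The mirror image of $\Vl(\ast,-1,n,0)$ is $\Vl(\ast,1,1-n,0)$.
\end{theorem}
\begin{proof}
Use the notation of Section \ref{sec:bands} with $W=V$. We claim that some symmetry exchanges $\beta_1$ and $\beta_2$ if and only if $v=1$. The condition is necessary because the class of $\beta_i$ in $H_1(W)$ is $v_i$ times a primitive class, and $v_1=1$.

Conversely, let $v=1$. The integers $t_1$ and $t_2$ are equal, since both are the framing defined by $A$. On $\partial W$, the twist $\tau$ is right-handed about one $\beta_i$ and left-handed about the other. So it acts on the slopes of $W_1$ and of $W_2$ by mutually inverse maps $\phi$ and $\phi^{-1}$. Both $r_1(M_0)$ and $r_2(M_0)$ are adjacent to $t_1$, so some $\phi^j$ takes the first to the second. Then
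\[
\big(r_1(M_j),\,r_2(M_j)\big)=\big(r_2(M_0),\,r_1(M_0)\big).
\]
Apply Lemma \ref{lm:rigid} to $M_0$ and $M_j$, taking for $W'$ the handlebody $W$ with its numbering reversed. This gives the required symmetry.

By Lemmas \ref{lm:left} and \ref{lm:bound}, it remains to solve $|\Phi|=1$. If $p=0$, this says $m=\pm1$. If $p\neq0$, then $n=0$ and $|2m-1|\geq3$, while $(2m-1)(2p-1)\in\{3,-1\}$ by \eqref{eq:phi}; hence $(m,n,p)=(2,0,1)$. But $\Vl(l,2,0,1)=\Vl(l,1,1,0)$, because in both cases the tangles \eqref{eq:tangles} have fractions $l$, $1-l$ and $1/3$.

The last assertion follows from Theorem \ref{teo:em}\ref{itm:mirror}. Indeed, for large $l$ the knot determines $V_L$ as the side of $T_e$ with no exceptional fiber of order $2$.
\end{proof}

\section{Complement problem}\label{sec:complement}

Equivalent handlebody-knots have the same slopes, and the number of characteristic annuli distinguishes type $K$ from type $M$. So Theorem \ref{intro:slope} follows from the two theorems below. We keep the notation of Section \ref{sec:bands}; in particular, $t_1\in\Z$ and $t_2=u/v$.

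\begin{lemma}[Characteristic slope]\label{lm:rc}
We have $t_1=uv$, $|u|\geq3$, and $r_c=4/t_2$.
\end{lemma}
\begin{proof}
Both $t_1$ and $uv$ are the framing defined by $A$. Linking numbers with the cores of $W_1$ and $W_2$ identify $H_1(E(W))$ with $\Z^2$, and send $[\beta]$ to $(uv,u)$.

Write $r_c=x/y$ with $y\geq2$. The group $H_1(E(W))$ is generated by $\beta$, the core of $M_0$ and the core $c$ of $U$, with the one relation $2[\beta]=y[c]$. It has no torsion, so $y$ is odd and $[\beta]$ is $y$ times a primitive class. Hence $|u|=y\geq3$.

The framing $xy$ of $\gamma$ is the linking number of its push-offs into $E(W)$ and into $W$. By \eqref{eq:gamma}, these are homologous there to $2\beta$ and to $x_1+vx_2$. So $xy=2(uv+vu)$, and $r_c=xy/y^2=4v/u$.
\end{proof}

\begin{theorem}[Type $M$]\label{teo:slopeM}
Among handlebody-knots of type $M$ that admit a type $4$-$1$ annulus, each is determined by the unordered pair of slopes of its characteristic annuli.
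\end{theorem}
\begin{proof}
Take $W$ and $M$ as in Lemma \ref{lm:right}, and put $r_i=r_i(M)$. By Lemmas \ref{lm:rigid} and \ref{lm:rc}, it suffices to recover the numbering, $t_1$ and $t_2$ from $\{r_1,r_2\}$. Since $r_i$ is adjacent to $t_i$ and has denominator at least $3$, we have $|r_i-t_i|\leq\frac13$. If $v\geq2$, then
\[
|r_1|\geq 2|u|-\tfrac13>\tfrac12|u|+\tfrac13\geq|r_2|.
\]
If $v=1$, then either numbering is allowed, and we choose the one with $|r_1|>|r_2|$. So $r_1$ is always the slope of larger absolute value, and $t_1$ is the integer nearest to it.

Write $r_2=x/y$, and let $u/v$ and $u'/v'$ be slopes adjacent to $r_2$ with $uv=u'v'=t_1$. Changing the sign of the pair $(u',v')$ if necessary, we have $(u',v')=(u+jx,v+jy)$ for some integer $j$. Then
\[
j\,(uy+vx+jxy)=0.
\]
The second factor is congruent to $vx\equiv\pm1$ modulo $y$, so it is not zero. Hence $j=0$, and $t_2$ is determined.
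\end{proof}

\begin{lemma}[M\"obius slope]\label{lm:mobius}
The slope $s=r_2(M_0)$ is $2k$ or $2/k$ for an odd integer $k$, and no other slope of this form is adjacent to $t_2$.
\end{lemma}
\begin{proof}
As $r_1(M_0)=\infty$, a meridian disk of $W_1$ misses $\partial M_0$ and $D$. Cutting $W$ along it leaves a solid torus $N$ on which $\partial M_0$ has slope $s=x/y$, with $y\geq0$. On the solid torus $\nbhd{M_0}$, the same loop has slope $k/2$ with $k$ odd. The two framings agree, so $xy=2k$. If $y=1$, then $s=2k$. If $y\geq2$, then $N\cup\nbhd{M_0}$ is a Seifert manifold over the disk with two exceptional fibers. Since it lies in $S^3$, it is a torus knot exterior, and these fibers, the cores of $N$ and $M_0$, form a Hopf link. So $x=\pm2$ and $s=2/k$.

The slopes $2k$ and $2/k$ are adjacent to $u/v$ when $|u-2kv|=1$ and $|ku-2v|=1$, respectively. As $v\geq1$ and $|u|\geq3$, each equation has at most one odd solution $k$. If the first has a solution with $|k|\geq3$, then $|u|\geq6v-1>2v+1$, and the second has none. If $|k|=1$, then $2k=2/k$. In every case there is at most one such slope.
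\end{proof}

\begin{theorem}[Type $K$]\label{teo:slopeK}
Among handlebody-knots of type $K$, each is determined by the slope of its characteristic annulus.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:rc}, $r_c$ determines $t_2$ and $t_1$. By Lemma \ref{lm:mobius}, it then determines $r_2(M_0)$, while $r_1(M_0)=\infty$. Now apply Lemma \ref{lm:rigid}.
\end{proof}

\end{document}
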